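\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bir}{\dashrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Log minimal models by splitting the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Shokurov and Birkar which constructs log minimal models and Mori fibre spaces of klt pairs from termination of terminal log flips. Once the asymptotically fixed part is removed from the boundary of a terminal model, the log minimal model program stays terminal. A second program then contracts what was removed.
\end{abstract}

\maketitle

\section{Introduction}

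The ground field is algebraically closed of characteristic zero, and boundaries have real coefficients. Section 2 fixes the terminology and lists the results that we quote.

Shokurov \cite{Sh2} constructed log minimal models and Mori fibre spaces for lc pairs of dimension $d$ under two hypotheses. The first is the log minimal model program (LMMP) in dimension $d-1$. The second is \emph{termination of terminal log flips in dimension $d$}: no infinite sequence of log flips$/Z$ starts from a $d$-dimensional klt pair $(X/Z,B)$ that is terminal in codimension $\ge 2$. For klt pairs, Birkar \cite{B1} used \cite{BCHM} to remove the first hypothesis and to shorten the argument. We give a simpler proof of his theorem.

\begin{thm}\label{main}
Assume termination of terminal log flips in dimension $d$, and let $(X/Z,B)$ be a klt pair with $\dim X=d$. Then $(X/Z,B)$ has a log minimal model if $K_X+B$ is pseudo-effective$/Z$, and a Mori fibre space otherwise.
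\end{thm}

\begin{cor}\label{dim4}
In dimension $4$, a log minimal model or a Mori fibre space exists for every klt pair $(X/Z,B)$.
\end{cor}

One easily reduces to a terminal pair. The difficulty is that the LMMP may contract a component of $B$, after which the pair need not be terminal. We prevent this in advance by writing $B=\Theta+F$, where $F$ is the part of $B$ that is asymptotically fixed in $K_X+B$. The LMMP on $K_X+\Theta$ contracts no component of $\Theta$, so it stays terminal and it terminates. After that, \cite{BCHM} lets us contract the remaining components of $F$ while $K+\Theta$ stays nef. The result is a log minimal model of $(X/Z,B)$.

The proof in \cite{B1} starts instead from an infinite sequence of flips. It takes a terminal model of every term, a log minimal model for the limit of their boundaries, and further log minimal models for a sequence of perturbations of that limit. The perturbations are controlled by a theorem on extremal rays, uniform over all directions, which is quoted from \cite{Sh2}. A comparison of lc models then yields a contradiction. Our proof consists of one terminal model and two finite LMMPs, and it involves no lc models. It needs the statement on extremal rays in a single direction only, and we prove that case (Lemma \ref{rays}). The four corollaries of \cite{BCHM} that we use are also quoted in \cite{B1}.

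Stronger statements are now available, with much longer proofs. Lazi\'c and Tsakanikas \cite{LT} reduce the existence of log minimal models to the case of smooth varieties, using generalised pairs and induction on the dimension. Recent preprints dispense with the termination hypothesis: see \cite{O} for projective $\Q$-pairs, \cite{HW} for K\"ahler klt $\Q$-pairs (through multiplier ideals and a bound on Cartier indices), and \cite{HJL} for complex lc pairs over a base (through nonvanishing and an extension theorem). We use none of these results.

\section*{Acknowledgements}

The tools used here are known, and our contribution is their combination into a proof of Theorem \ref{main}. The numbers $\sigma_S$ in Step 2 are Nakayama's \cite[Chapter III]{N}; in his notation, $F=B\wedge N_\sigma(K_X+B)$. Subtracting this divisor from the boundary is a device found in \cite{BCHM} and \cite{HMX}. That an LMMP preserves canonical or terminal singularities when no boundary component lies in the base locus is used in work on invariance of log plurigenera \cite[\S4]{dFH}, \cite{HMX}. Our $\Theta$ takes the place of the limit boundary of \cite{B1}. Step 4 adapts the proof of Birkar and Hu \cite[Theorem 1.1]{BH}. Lemma \ref{rays} goes back to Shokurov \cite{Sh2} (see also \cite[Proposition 3.2]{B2}), and our proof of it follows \cite[\S\S2--3]{BH}.

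\section{Basics}

Divisors are $\R$-divisors. We write $\mu_SD$ for the coefficient of a prime divisor $S$ in $D$, and $D\wedge D'$ for the coefficientwise minimum. If $X\bir V$ is a birational map whose inverse contracts no divisor, $D_V$ denotes the pushdown of $D$ to $V$.

\begin{defn}
In a \emph{pair} $(X/Z,B)$, the morphism $X\to Z$ is projective, $X$ and $Z$ are normal and quasi-projective, $B$ has coefficients in $[0,1]$, and $K_X+B$ is $\R$-Cartier. Log discrepancies are denoted by $a(S,X,B)$. We call the pair \emph{terminal} (in codimension $\ge2$) if every exceptional prime divisor over $X$ has log discrepancy $>1$.

For $\Q$-factorial $X$, the notation $M_n\to D$ means that the $M_n$ are \emph{effective} divisors whose classes in $N^1(X/Z)$ converge to the class of $D$. Thus $D$ is pseudo-effective$/Z$ exactly when such a sequence exists.
\end{defn}

\begin{defn}\label{models}
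Let $(X/Z,B)$ be klt, and let $X\bir V/Z$ be a birational map whose inverse contracts no divisor, with $(V/Z,B_V)$ a $\Q$-factorial klt pair. Suppose that $a(S,X,B)\le a(S,V,B_V)$ for all prime divisors $S$ over $X$, strictly so if $S$ lies on $X$ and is contracted. Then $(V/Z,B_V)$ is a \emph{log minimal model} of $(X/Z,B)$ when $K_V+B_V$ is nef$/Z$. It is a \emph{Mori fibre space} of $(X/Z,B)$ when $V$ has a $(K_V+B_V)$-negative extremal contraction$/Z$ onto a variety of smaller dimension.
\end{defn}

Let $(X/Z,B)$ be $\Q$-factorial and klt. A \emph{step} of the LMMP on $K_X+B$ is the divisorial contraction or the log flip of a $(K_X+B)$-negative extremal ray; rays and LMMPs are always over $Z$. The flips exist by \cite[Corollary 1.4.1]{BCHM}. We use the negativity lemma and the following standard facts freely \cite[Chapter 3]{KM}. A step keeps the pair $\Q$-factorial and klt, decreases no log discrepancy, and strictly increases that of a contracted divisor. It induces a linear map on $N^1(\,\cdot\,/Z)$, which is an isomorphism for a flip. An LMMP has only finitely many divisorial steps, and it cannot end with a Mori fibre space if $K_X+B$ is pseudo-effective$/Z$.

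In an LMMP \emph{with scaling of $C$}, each contracted ray is trivial for $K+B+\lambda C$, where $\lambda>0$ is the least number making this divisor nef$/Z$ on the current model. In particular, $C$ is positive on each contracted ray.

\begin{rem}\label{quoted}
We quote the following results about a klt pair $(X/Z,B)$. In (2)--(4), $X$ is $\Q$-factorial.
\begin{enumerate}
\item There is a projective birational morphism $f\colon Y\to X$ from a $\Q$-factorial klt pair $(Y/Z,B')$ with $K_Y+B'=f^*(K_X+B)$. We may choose either $f$ to be small or $(Y/Z,B')$ to be terminal \cite[Corollary 1.4.3]{BCHM}.
\item If $K_X+B$ is not pseudo-effective$/Z$, some LMMP on $K_X+B$ ends with a Mori fibre space \cite[Corollary 1.3.3]{BCHM}.
\item If $B$ is big$/Z$, $C\ge0$, $(X/Z,B+C)$ is klt and $K_X+B+C$ is nef$/Z$, then there is a terminating LMMP on $K_X+B$ with scaling of $C$ \cite[Corollary 1.4.2]{BCHM}.
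\item A $(K_X+B)$-negative extremal ray $R$ is generated by a curve $\Sigma$ with $(K_X+B)\cdot\Sigma\ge-2\dim X$ (\cite{K}, \cite[Theorem 3.8.1]{BCHM}). A Cartier divisor which is trivial on $R$ is linearly equivalent to the pullback of a Cartier divisor under the contraction of $R$ \cite[Theorem 3.25]{KM}.
\end{enumerate}
\end{rem}

\begin{defn}\label{fixed}
Let $X/Z$ be $\Q$-factorial. A prime divisor $S$ on $X$ is \emph{fixed} for a divisor $D$ if there is no sequence $M_n\to D$ with $\mu_SM_n=0$ for all $n$.
\end{defn}

This says that the class of $D$ lies outside a certain closed cone in $N^1(X/Z)$, so it is an open condition on $D$. The cone contains all ample classes, so no prime divisor is fixed for a nef$/Z$ divisor.

\begin{lem}\label{steps}
Let $(X/Z,B)$ be $\Q$-factorial and klt, let $X\bir V$ be a finite sequence of steps of an LMMP on $D=K_X+B$, and let $S$ be a prime divisor on $X$. Then $S$ is fixed for $D$ if and only if either $S$ is contracted, or $S_V$ is a prime divisor fixed for $D_V$.
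\end{lem}

\begin{proof}
By induction it is enough to treat one step. A flip identifies divisors and numerical classes on its two sides, so we consider the divisorial contraction $g\colon X\to V$ of a ray $R$, with exceptional divisor $T$. Curves in $R$ cover $T$, so an effective divisor not containing $T$ is nonnegative on $R$. As $D\cdot R<0$, the divisor $T$ is fixed for $D$.

Now let $S\ne T$, and write $D=g^*D_V+aT$ with $a>0$. If $M_n\to D$, then $g_*M_n\to D_V$. If $M'_n\to D_V$, then $g^*M'_n+aT\to D$. Neither operation changes the coefficient along $S$.
\end{proof}

\begin{lem}\label{rays}
Let $(X/Z,\Theta)$ be $\Q$-factorial and klt with $K_X+\Theta$ nef$/Z$, and let $F\ge0$. If $t>0$ is small enough, then $K_V+\Theta_V$ is nef$/Z$ for every finite sequence of steps $X\bir V$ of an LMMP on $K_X+\Theta+tF$.
\end{lem}

\begin{proof}
Put $d=\dim X$, and rescale $F$ so that $(X/Z,\Theta+F)$ is klt. Inside the space of divisors supported on the components of $\Theta$, take the smallest rational affine subspace containing $\Theta$. In it, take a small simplex with rational vertices $\Theta_j$ and with $\Theta$ in its interior. Then the pairs $(X/Z,\Theta_j)$ are klt and
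$$
K_X+\Theta=\sum r_j(K_X+\Theta_j),\qquad r_j>0,\quad \sum r_j=1.
$$
The $r_j$ are linearly independent over $\Q$, since a relation would put $\Theta$ in a smaller rational affine subspace. Choose an integer $m>0$ such that
\begin{itemize}
\item[$(*)$] $K_X+\Theta$ is nef$/Z$, each $m(K_X+\Theta_j)$ is Cartier, and the pairs $(X/Z,\Theta_j)$ and $(X/Z,\Theta+F)$ are klt.
\end{itemize}
The set $\{\sum r_jn_j/m\mid n_j\in\Z,\ n_j\ge-2dm\}$ has finitely many elements below any given bound, so it has a least positive element $\alpha$. Let $0<t\le\alpha/(\alpha+2d)$. Since this bound depends only on $d$, $m$ and the $r_j$, it suffices to show that one step of an LMMP on $K_X+\Theta+tF$ preserves $(*)$.

Let $R$ be the ray of the step. Among the curves generating $R$, let $\Gamma$ have the least degree with respect to an ample Cartier divisor. Any other such curve is numerically $c\Gamma$ with $c\ge1$. So Remark \ref{quoted}(4) gives $(K_X+\Delta)\cdot\Gamma\ge-2d$ for \emph{every} klt pair $(X/Z,\Delta)$, and in particular $(K_X+\Theta)\cdot\Gamma$ belongs to the set above. If this number were positive, we would get
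\begin{align*}
0>(K_X+\Theta+tF)\cdot\Gamma&=(1-t)(K_X+\Theta)\cdot\Gamma+t(K_X+\Theta+F)\cdot\Gamma\\
&\ge(1-t)\alpha-2dt\ge0.
\end{align*}
Hence it is zero, and linear independence gives $(K_X+\Theta_j)\cdot\Gamma=0$ for all $j$. By Remark \ref{quoted}(4), each $m(K_X+\Theta_j)$ descends to a Cartier divisor under the contraction of $R$. Thus the step is crepant for $\Theta$ and for the $\Theta_j$, and their properties in $(*)$ persist. Finally, $F\cdot R<0$, so the step is also a step on $K_X+\Theta+F$, and that pair stays klt.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
If $K_X+B$ is not pseudo-effective$/Z$, we take a small $\Q$-factorial model and apply Remark \ref{quoted}(2). So assume that $K_X+B$ is pseudo-effective$/Z$.

\medskip
\emph{Step 1. We may assume that $(X/Z,B)$ is $\Q$-factorial and terminal.}
Take $f\colon Y\to X$ as in Remark \ref{quoted}(1) with $(Y/Z,B')$ terminal. Let $E$ be the sum of the exceptional prime divisors of $f$, and put $\Delta=B'+\delta E$. For small $\delta>0$ the pair $(Y/Z,\Delta)$ is klt. Only finitely many exceptional divisors over it have log discrepancy $\le1$ \cite[Proposition 2.36]{KM}, so after decreasing $\delta$ it is also terminal.

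We check that a log minimal model $(V/Z,\Delta_V)$ of $(Y/Z,\Delta)$ is one of $(X/Z,B)$. On a common resolution $p\colon U\to Y$, $q\colon U\to V$, the divisor $G=p^*(K_Y+\Delta)-q^*(K_V+\Delta_V)$ is effective and exceptional$/V$. The divisor
$$
G-\delta p^*E=p^*f^*(K_X+B)-q^*(K_V+\Delta_V)
$$
is anti-nef$/X$ and has the same pushdown to $X$ as $G$, so it is effective by the negativity lemma. Therefore $E$ is exceptional$/V$, so $V\bir X$ contracts no divisor and $\Delta_V=B_V$. Effectivity also gives the inequalities of Definition \ref{models}. They are strict for the contracted divisors on $X$, since these appear in $G$ but not in $p^*E$.

\medskip
\emph{Step 2. We write $B=\Theta+F$ with $\Theta,F\ge0$ so that}
\begin{enumerate}
\item[(a)] \emph{$K_X+\Theta$ is pseudo-effective$/Z$ and no component of $\Theta$ is fixed for it;}
\item[(b)] \emph{every component of $F$ is fixed for $K_X+\Theta+tF$ when $0<t\le1$.}
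\end{enumerate}
For each component $S$ of $B$ put
$$
\sigma_S=\inf\big\{\liminf_n\mu_SM_n\ \big|\ M_n\to K_X+B\big\}\in[0,\infty].
$$
Let $F=\sum_S\min\{\sigma_S,\mu_SB\}\,S$ and $\Theta=B-F$.

If $M_n\to K_X+B$, then $M_n\wedge F$ converges to $F$ coefficientwise, so
$$
M_n-M_n\wedge F\to K_X+\Theta.
$$
Thus $K_X+\Theta$ is pseudo-effective$/Z$. If $S$ is a component of $\Theta$, then $\sigma_S=\mu_SF$, and a diagonal argument lets us choose the $M_n$ with $\lim\mu_SM_n=\mu_SF$. The coefficient of $S$ in $M_n-M_n\wedge F$ then tends to $0$, so we can delete $S$ from these divisors without changing their limit. This proves (a).

If (b) failed for a component $S$ of $F$, there would be a sequence $M_n\to K_X+\Theta+tF$ with $\mu_SM_n=0$. Then $M_n+(1-t)F\to K_X+B$, so $\sigma_S\le(1-t)\mu_SF<\mu_SF$. This contradicts the definition of $F$.

\medskip
\emph{Step 3. We make $K_X+\Theta$ nef.}
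The pair $(X/Z,\Theta)$ is klt and terminal because $\Theta\le B$. Run any LMMP on $K_X+\Theta$. By (a) and Lemma \ref{steps}, it contracts no component of $\Theta$. So every divisor that it contracts starts with log discrepancy $1$, and has log discrepancy $>1$ once contracted. Divisors exceptional over $X$ have log discrepancy $>1$ throughout. Hence all the pairs in this LMMP are terminal. After finitely many steps only flips occur, so by hypothesis the LMMP terminates. By (a) it ends with a model $W$ on which $K_W+\Theta_W$ is nef$/Z$.

\medskip
\emph{Step 4. We contract $F$.}
Put $D=K_X+\Theta+tF$. Here $t\in(0,1]$ is chosen so small that Lemma \ref{rays} applies to $(W/Z,\Theta_W)$ and $F_W$, and that the finitely many steps of $X\bir W$ are also steps of an LMMP on $D$. Then $(W/Z,\Theta_W+tF_W)$ is klt. By (b) and Lemma \ref{steps}, the components of $F_W$ are fixed for $D_W$.

Choose an ample$/Z$ divisor $H\ge0$ on $W$ such that $(W/Z,\Theta_W+tF_W+H)$ is klt and $D_W+H$ is nef$/Z$. Being fixed is an open condition, so for some $\epsilon\in(0,1)$ the components of $F_W$ are fixed for $D_W+\epsilon H$. This divisor is pseudo-effective$/Z$, and its boundary $\Theta_W+tF_W+\epsilon H$ is big$/Z$. By Remark \ref{quoted}(3), an LMMP on it with scaling of $(1-\epsilon)H$ ends with a model $V$ on which $D_V+\epsilon H_V$ is nef$/Z$. No prime divisor is fixed for a nef$/Z$ divisor, so Lemma \ref{steps} gives $F_V=0$.

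Since $H$ is positive on each ray contracted in $W\bir V$, these steps are also steps of an LMMP on $D_W$. By Lemma \ref{rays},
$$
K_V+B_V=K_V+\Theta_V
$$
is nef$/Z$. Moreover, the whole map $X\bir V$ is a sequence of steps of an LMMP on $K_X+\Theta+tF$, and $\Theta+tF\le B$ has pushdown $B_V$. Hence $(V/Z,B_V)$ is $\Q$-factorial and klt, and
$$
a(S,X,B)\le a(S,X,\Theta+tF)\le a(S,V,B_V)
$$
for every prime divisor $S$ over $X$. The second inequality is strict if $S$ lies on $X$ and is contracted. So $(V/Z,B_V)$ is a log minimal model of $(X/Z,B)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim4}]
For $d=4$, the hypothesis of Theorem \ref{main} is a theorem of Fujino \cite{F} and Shokurov \cite{Sh1}.
\end{proof}

\end{document}
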